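\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Fair Division with Binary Valuations:\\ A Short Proof of a Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study rules for allocating indivisible goods to agents with binary valuations.
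Brandl, Suksompong, and Teh proved that such a rule must maximize Nash welfare if it satisfies envy-freeness up to one good, strategyproofness, neutrality, minimal completeness, and invariance under disapproving unassigned goods.
We give a short, self-contained proof of their theorem for any number of agents.
The proof pools the bundles along a shortest improving path, determines how the rule divides the pool, and carries the answer back by one relabeling of the goods.
It treats paths of all lengths together, without induction, and applies strategyproofness only once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When indivisible goods are divided among several agents, some envy may be unavoidable.
A standard requirement is therefore \emph{envy-freeness up to one good (EF1)}, which tolerates envy as long as it vanishes when one good is taken out of the envied bundle \citep{Budish11}.
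For additive valuations, \citet{CaragiannisKuMo19} proved that the \emph{maximum Nash welfare (MNW)} rule, which maximizes the product of the agents' values, is both EF1 and Pareto-optimal.
Later work showed that EF1 singles out MNW among additive welfarist rules \citep{Suksompong23} and among all welfarist rules \citep{YuenSu23}, and that weaker fairness requirements already do so \citep{CelineSuTe26}.
These results assume from the outset that the rule maximizes some function of the agents' values.

More is known for \emph{binary} valuations, where an agent either approves a good or has no value for it.
Here MNW selects the same allocations as the leximin rule \citep{HalpernPrPs20,BenabbouChIg21}, and suitable tie-breaking makes it strategyproof \citep{HalpernPrPs20,BabaioffEzFe21}.
\citet{BrandlSuTe26} recently characterized MNW in this domain with no welfarist assumption.
Their main theorem says that five axioms force a rule to maximize Nash welfare: EF1, strategyproofness, neutrality, minimal completeness, and \emph{invariance under disapproving unassigned goods (IDU)}.
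The last axiom requires the outcome to stay fixed when an agent withdraws her approval of a good that she does not receive.

Their proof, the only one we know of, works with \emph{critical paths}: chains of agents along which goods can be passed so as to raise Nash welfare.
It takes a critical path that is shortest over all instances.
If the path has at least three agents, an analysis with two subcases and three auxiliary profiles produces a shorter path in another instance.
If it has two agents, a separate induction adds approvals one by one until EF1 fails.
The following example suggests a more direct route.

\begin{example}
\label{ex:pool}
Three agents have the values below for six goods.
The boxed allocation is envy-free and Pareto-optimal, but its values $(3,2,1)$ have a smaller product than the attainable values $(2,2,2)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc}
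 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$ & $g_6$\\
\hline
$1$ & $\boxed{1}$ & $\boxed{1}$ & $\boxed{1}$ & $0$ & $0$ & $0$\\
$2$ & $0$ & $0$ & $1$ & $\boxed{1}$ & $\boxed{1}$ & $0$\\
$3$ & $0$ & $0$ & $0$ & $0$ & $1$ & $\boxed{1}$
\end{tabular}
\end{center}
To see that the axioms exclude it, first let everyone approve all six goods.
The rule must then give each agent two goods.
Name the goods so that the three bundles are $\{g_1,g_2\}$, $\{g_3,g_4\}$, and $\{g_5,g_6\}$.
We can now reach the table by withdrawing only approvals of goods that the approving agent does not receive, so IDU keeps the values at $(2,2,2)$.
By neutrality, the names that we chose make no difference to these values.
\end{example}

\subsection{Our Contributions}

In Section~\ref{sec:main}, we turn this example into a proof of the main theorem of \citet[Theorem~3.2]{BrandlSuTe26}, with the same hypotheses and for any number of agents.
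Given a shortest critical path, we \emph{pool} the bundles of all agents on it except the last, and let each of these agents approve the entire pool.
EF1 and one application of strategyproofness determine how many pooled goods each agent gets.
Since the pooled goods are interchangeable, one relabeling then yields a contradiction.
This argument replaces both cases of the original proof.
We also prove the two standard facts that it uses, so it depends on no outside result.
As a by-product, we show that strategyproofness is needed only to exclude critical paths with two agents.

Several ingredients come from earlier work.
The critical path criterion is due to \citet{barman2018} and \citet{HalpernPrPs20}.
From \citet{BrandlSuTe26} we take the choice of a shortest critical path, the bundle sizes along it, and the use of IDU to delete irrelevant approvals.
Their results for two agents also contain precursors of our steps: the proof of their Theorem~4.2 lets an agent approve every good and then invokes EF1 and strategyproofness, and the proof of their Theorem~3.5 reduces two profiles to relabelings of each other.
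Starting from identical preferences and reaching other profiles through neutrality and an invariance property is familiar from the characterization of serial dictatorship by \citet{Svensson99}.
What is new here is the pooling of the path, which lets these ideas handle arbitrarily many agents at once.

\section{Preliminaries}
\label{sec:prelims}

We follow the model of \citet{BrandlSuTe26}.
Fix a set of agents $N=\{1,\dots,n\}$ and a finite set of goods $G$; neither set changes in our arguments.
A \emph{profile} $\cP=(P_1,\dots,P_n)$ specifies the set $P_i\subseteq G$ of goods that each agent~$i$ approves, and her value for a bundle $S\subseteq G$ is $|S\cap P_i|$.
A good is \emph{valued} if someone approves it, and \emph{unvalued} otherwise.
An \emph{allocation} $\cA=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles, which need not cover $G$.
An \emph{allocation rule} $\cF$ assigns an allocation $\cF(\cP)$ to each profile, and $\cF_i(\cP)$ denotes agent~$i$'s bundle in it.

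The first two axioms concern one profile at a time.
A rule satisfies them if all of its outputs do.

\begin{definition}[Envy-freeness up to one good]
An allocation $\cA$ is \emph{EF1} if, whenever $i,j\in N$ and $A_j\neq\emptyset$, some $g\in A_j$ satisfies $|A_i\cap P_i|\ge |(A_j\setminus\{g\})\cap P_i|$.
\end{definition}

\begin{definition}[Minimal completeness]
An allocation is \emph{minimally complete} if the goods that it allocates are exactly the valued ones.
\end{definition}

The other three axioms relate different profiles.

\begin{definition}[Strategyproofness]
A rule $\cF$ is \emph{strategyproof} if $|\cF_i(\cP)\cap P_i|\ge|\cF_i(\cP')\cap P_i|$ whenever $\cP$ and $\cP'$ differ only in the set approved by agent~$i$.
\end{definition}

\begin{definition}[Neutrality]
For a permutation $\pi$ of $G$, write $\pi(\cP)=(\pi(P_1),\dots,\pi(P_n))$.
A rule $\cF$ is \emph{neutral} if $|\cF_i(\cP)\cap P_i|=|\cF_i(\pi(\cP))\cap\pi(P_i)|$ for all $\cP$, $\pi$, and~$i$.
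\end{definition}

\begin{definition}[Invariance under disapproving unassigned goods]
A rule $\cF$ is \emph{IDU} if $\cF(\cP')=\cF(\cP)$ whenever $\cP'$ arises from $\cP$ by deleting from one set $P_i$ a good that is not in $\cF_i(\cP)$.
\end{definition}

Call an allocation $\cA$ \emph{proper} if it is minimally complete and $A_i\subseteq P_i$ for all~$i$.
In a proper allocation, each agent's value is the size of her bundle, and a good with only one approver goes to that approver.
If a proper allocation $\cA$ is EF1, then for all $i,j\in N$,
\begin{equation}
\label{eq:ef1}
A_j\subseteq P_i \quad\Longrightarrow\quad |A_i|\ge|A_j|-1.
\end{equation}

The following observation is essentially Lemma~2.8 of \citet{BrandlSuTe26}.

\begin{lemma}
\label{lem:idu}
Let $\cF$ be minimally complete and IDU, and let $\cA=\cF(\cP)$.
Then $\cA$ is proper, and $\cF(\cT)=\cA$ for every profile $\cT$ such that $A_i\subseteq T_i\subseteq P_i$ for all~$i$.
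\end{lemma}

\begin{proof}
Deleting approvals one at a time, IDU gives $\cF(\cT)=\cA$ whenever $A_i\cap P_i\subseteq T_i\subseteq P_i$ for all~$i$.
This proves the second claim.
For the first, take $T_i=A_i\cap P_i$ for all~$i$.
A good in $A_i\setminus P_i$ would be unvalued in $\cT$ and yet allocated by $\cF(\cT)$, contrary to minimal completeness.
\end{proof}

It remains to define the rule being characterized.

\begin{definition}[Maximum Nash welfare]
Compare allocations first by the number of agents with positive value and then by the product of the positive values.
An allocation that is best in this order is an \emph{MNW allocation}.
A rule \emph{maximizes Nash welfare} if it returns an MNW allocation for every profile.
\end{definition}

\section{Main Characterization}
\label{sec:main}

Let $\cA$ be a proper allocation for $\cP$.
A \emph{path} is a sequence of distinct agents $(i_1,\dots,i_k)$ with $A_{i_\ell}\cap P_{i_{\ell+1}}\neq\emptyset$ for all $\ell<k$.
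It is \emph{critical} if $|A_{i_1}|\ge|A_{i_k}|+2$.
In Example~\ref{ex:pool}, the path $(1,2,3)$ is critical.

We need one direction of a known criterion.\footnote{See Lemma~5 in the extended version of \citet{HalpernPrPs20}, which is derived from Lemma~3 of \citet{barman2018}.}
It does not involve the axioms, and we include the usual exchange argument for completeness.

\begin{lemma}[\citet{HalpernPrPs20}]
\label{lem:path}
A proper allocation $\cA$ that is not an MNW allocation has a critical path.
\end{lemma}

\begin{proof}
An MNW allocation gives each valued good to an approver, as otherwise one agent could gain at no cost to the others.
Discarding unvalued goods therefore makes it proper.
Choose a proper MNW allocation $\cM$ in which as many goods as possible have the same owner as in $\cA$.
The two allocations distribute the same goods but give different values, so $|A_s|>|M_s|$ for some agent~$s$.

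Draw an arc $i\to j$ whenever $i\ne j$ and $A_i\cap M_j\neq\emptyset$.
The agents reachable from $s$, including $s$, together hold in $\cM$ every good that they hold in $\cA$.
Hence one of them, say $t$, has $|A_t|<|M_t|$.
Take a simple directed path from $s$ to $t$.
Since $M_j\subseteq P_j$ for all $j$, it is also a path in the sense defined above.

Modify $\cM$ by returning, for each arc $i\to j$ on this path, one good of $A_i\cap M_j$ to agent~$i$.
The result is proper and agrees with $\cA$ on more goods, so it is not an MNW allocation.
The only change in values is from $(a,b)=(|M_s|,|M_t|)$ to $(a+1,b-1)$.
If $a<b$, such a change cannot make the allocation worse: for $a\ge1$, we have $(a+1)(b-1)\ge ab$; for $a=0$, it either swaps the two values or increases the number of positive values.
Thus $|A_s|>a\ge b>|A_t|$, and the path is critical.
\end{proof}

We can now prove the characterization.

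\begin{theorem}[\citet{BrandlSuTe26}]
\label{thm:main}
Let $n\ge2$ and let valuations be binary.
If an allocation rule satisfies EF1, strategyproofness, neutrality, minimal completeness, and IDU, then it maximizes Nash welfare.
\end{theorem}

\begin{proof}
Let $\cF$ satisfy the five axioms.
By Lemma~\ref{lem:idu}, all of its outputs are proper.
Suppose that $\cA=\cF(\cP)$ is not an MNW allocation.
By Lemma~\ref{lem:path}, it has a critical path; take a shortest one and call its agents $1,\dots,k$.
With $r=|A_1|-1$, we have
\[
|A_1|=r+1,\qquad |A_i|=r \ \text{ for } 1<i<k,\qquad |A_k|<r.
\]
Indeed, for $1<i<k$, the shorter path $(1,\dots,i)$ would be critical if $|A_i|<r$, and the shorter path $(i,\dots,k)$ would be critical if $|A_i|>r$.
Let $\cC$ be obtained from $\cA$ by passing one good of $A_i\cap P_{i+1}$ from agent~$i$ to agent~$i+1$, for each $i<k$.
Then $\cC$ is proper for $\cP$, and $|C_i|=r$ for all $i<k$.

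\medskip\noindent
\textbf{Step 1: Pooling.}
Let $X=A_1\cup\dots\cup A_{k-1}$, so that $|X|=(k-1)r+1$.
For $Y\subseteq X$, define the profile $\cQ^Y$ by
\[
Q^Y_i=
\begin{cases}
X & \text{if } i<k,\\
A_k\cup Y & \text{if } i=k,\\
A_i & \text{if } i>k.
\end{cases}
\]
A proper allocation for $\cQ^Y$ gives $A_i$ to each agent $i\ge k$, divides $X$ among agents $1,\dots,k$, and allocates nothing else.

In $\cF(\cQ^X)$, agent~$k$ receives some good $g\in X$.
Otherwise, one of the first $k-1$ agents would receive at least $r+1$ goods of $X$.
Agent~$k$ approves all of these and would have only $|A_k|<r$ goods, contradicting~\eqref{eq:ef1}.

\medskip\noindent
\textbf{Step 2: Dividing the pool.}
Let $\cQ=\cQ^{\{g\}}$ and $\cB=\cF(\cQ)$.
At $\cQ$, agent~$k$ can obtain her entire approved set $A_k\cup\{g\}$ by reporting $A_k\cup X$.
Strategyproofness therefore gives
\[
B_k=A_k\cup\{g\}.
\]
The other $(k-1)r$ goods of $X$ go to the first $k-1$ agents, each of whom approves all of $X$.
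By~\eqref{eq:ef1}, their bundle sizes differ by at most one, so $|B_i|=r$ for all $i<k$.

\medskip\noindent
\textbf{Step 3: Relabeling.}
The allocations $\cC$ and $\cB$ agree outside $X$, and each divides $X$ among agents $1,\dots,k$ into parts of sizes $r,\dots,r,1$.
Hence there is a permutation $\pi$ of $G$ that fixes every good outside $X$ and satisfies $\pi(C_i)=B_i$ for all~$i$.
Define the profile $\cT$ by $T_i=A_i\cup C_i$.
For every agent~$i$,
\begin{equation}
\label{eq:sandwich}
A_i\subseteq T_i\subseteq P_i
\qquad\text{and}\qquad
B_i\subseteq\pi(T_i)\subseteq Q_i.
\end{equation}
Only the last inclusion needs comment.
For $i<k$, we have $T_i\subseteq X$, so $\pi(T_i)\subseteq X=Q_i$.
For $i\ge k$, we have $T_i=C_i$, so $\pi(T_i)=B_i\subseteq Q_i$.

By~\eqref{eq:sandwich} and Lemma~\ref{lem:idu}, $\cF(\cT)=\cA$ and $\cF(\pi(\cT))=\cB$.
Neutrality now gives $|A_k|=|B_k|$, whereas $|B_k|=|A_k|+1$ by Step~2.
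This is a contradiction.
\end{proof}

\citet[Proposition~3.4]{BrandlSuTe26} showed that none of the five axioms can be omitted.
Pooling also explains what strategyproofness contributes: without it, a rule can miss the maximum Nash welfare only if moving a single good would improve its output.

\begin{proposition}
\label{prop:no-sp}
Let $\cF$ be EF1, neutral, minimally complete, and IDU.
If $\cA=\cF(\cP)$ is not an MNW allocation, then it has a critical path with two agents.
\end{proposition}

\begin{proof}
Define $k$, $r$, $\cC$, and $\cT$ as in the proof of Theorem~\ref{thm:main}; these definitions do not use strategyproofness.
Suppose that $k\ge3$.
Since $|A_{k-1}|=r$ and the path $(k-1,k)$ is not critical, we have $|A_k|=r-1$.
Thus $\cC$ divides $Z=A_1\cup\dots\cup A_k$ into $k$ bundles of size~$r$.

Let $Q_i=Z$ for $i\le k$ and $Q_i=A_i$ for $i>k$.
By~\eqref{eq:ef1}, the allocation $\cB=\cF(\cQ)$ also gives $r$ goods of $Z$ to each of the first $k$ agents.
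Choose a permutation $\pi$ that fixes every good outside $Z$ and satisfies $\pi(C_i)=B_i$ for all~$i$.
Since $T_i\subseteq Z$ for $i\le k$ and $T_i=A_i$ for $i>k$, the inclusions~\eqref{eq:sandwich} hold again.
Lemma~\ref{lem:idu} and neutrality yield $r-1=|A_k|=|B_k|=r$, a contradiction.
\end{proof}

\section{Conclusion and Future Work}

We gave a short proof of the five-axiom characterization of MNW under binary valuations.
The bundles along a shortest critical path are nearly equal in size, so once they are pooled, EF1 and strategyproofness leave the rule no choice of values.
IDU and neutrality then impose the same values on the original profile.

\citet{BrandlSuTe26} also characterized MNW for two agents using resource-monotonicity and non-redundancy instead of IDU, and left the case of more agents open.
Our first two steps use IDU only to ensure that allocations are proper, but the third relies on it directly.
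It would be interesting to know whether resource-monotonicity can take its place in that step.

\end{document}
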